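# A necessary and sufficient condition for the constant rank theorem for space-time level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which smooth parabolic equations $u_t=F(\nabla^2u,\nabla u,u,x,t)$ satisfy the constant rank theorem for convex space-time level sets. The condition is a quasiconcavity property of the normal speed $F/|\nabla u|$ in dual variables. When it holds, every principal curvature satisfies a weak Harnack inequality. When it fails at a single jet, there is a smooth quasiconcave solution whose second fundamental form degenerates at exactly one point. For autonomous equations, a strict form of the condition forces every null direction to be a translation symmetry of the solution. This gives strong space-time convexity in convex rings.

## 1. Introduction

### Setting

Write $X=(x,t)\in\mathbb R^{n+1}$. Let $\nabla$ be the spatial gradient and $D$ the space-time gradient. We identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}$ and denote the coordinate vectors by $\mathbf e_1,\dots,\mathbf e_n,\mathbf e_t$. Repeated indices $i,j$ are summed from $1$ to $n$.

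Let $\mathcal U$ be an open set of *jets* $J=(A,p,z,X)\in \mathrm{Sym}_n\times\mathbb R^n\times\mathbb R\times\mathbb R^{n+1}$. Let $F\in C^2(\mathcal U)$ satisfy $a=(a^{ij}):=F_A>0$, and put $P=P(J)=(p,F(J))$. We study classical solutions of
$$u_t=F(J_u),\qquad J_u=(\nabla^2u,\nabla u,u,X)\in\mathcal U, \tag{1}$$
in a cylinder $\mathcal C=\Omega\times(t_-,t_+]$, with $\Omega$ open and connected. Here "classical" means that $u,\nabla u,\nabla^2u,u_t$ are continuous. Then $D^2u$ is continuous too (Lemma 3).

Call $u$ *admissible* if $Du\ne0$ and
$$\mathrm{II}:=-|Du|^{-1}D^2u\big|_{(Du)^\perp}\ge0 .$$
Every space-time quasiconcave solution with $Du\neq0$ is admissible. Let $0\le\kappa_1\le\dots\le\kappa_n$ be the eigenvalues of $\mathrm{II}$. The *constant rank property* is:

**(CR)** The rank of $\mathrm{II}(x,t)$ is independent of $x$ and nondecreasing in $t$.

Call a jet *regular* if $p\ne0$ and $A<0$ on $p^\perp\subset\mathbb R^n$. For a regular jet put $s=1/|p|$ and $\theta=sp$. The dual matrix of Bianchini–Longinetti–Salani [BLS] is
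$$B=\begin{pmatrix}sA&p\\ p^{T}&0\end{pmatrix}^{-1}=\begin{pmatrix}-r&0&y\\0&0&s\\ y^T&s&\chi\end{pmatrix},$$
where the last form uses the splitting $\theta^\perp\oplus\mathbb R\theta\oplus\mathbb R$. Explicitly, for $v\perp\theta$,
$$A(v+\eta\theta,v+\eta\theta)=-\frac1s\Big\langle r^{-1}\big(v-\tfrac\eta sy\big),v-\tfrac\eta sy\Big\rangle-\frac{\chi\eta^2}{s^3}. \tag{2}$$
For fixed $\theta$, the entries $r>0$, $y$, $s>0$, $\chi$ are coordinates on the regular pairs $(A,p)$. The matrix $r$ gives the radii of curvature of the spatial level set.

### Previous results

Constant rank theorems for level sets of elliptic equations are due to Korevaar [K], Bian–Guan–Ma–Xu [BGMX] and Guan–Xu [GX]. For space-time level sets, the best results I know are the following.

- Chen–Ma–Salani [CMS] proved (CR) for the heat equation when $u_t>0$.
- Chen [C] proved (CR) for $F\in C^{2,1}$ and $u\in C^{3,1}$ with $u_t>0$ and $\nabla u\neq0$, assuming that
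$$F\text{ is locally concave in }(B,X)\text{ for each fixed }(\theta,z). \tag{3}$$
Condition (3) fails for the $p$-Laplacian and for mean curvature operators. Chen treated three such equations by separate computations.
- For space-time quasiconcave solutions of the heat equation in a convex ring, with $u_t>0$ and constant boundary values, [CMS] proved that $\mathrm{II}>0$ after some time $t_*\ge0$. Chau–Weinkove [CW] proved $t_*=0$ for zero initial data.

For convex solutions of elliptic equations, Székelyhidi–Weinkove [SW] proved a weak Harnack inequality for the eigenvalues of the Hessian. This is a quantitative form of the theorem of Bian–Guan [BG1].

### New results

Let $\sigma=F/|p|$ be the normal speed. Fix a regular jet $J$ and keep $\theta,z$ fixed. Consider the straight lines through $J$ in the variables $(B,X)$ that satisfy $\dot X\perp P(J)$. Dots denote derivatives at $J$. Our condition is:

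**(Q)** On every such line, $\dot\sigma=0$ implies $\ddot\sigma\le0$.

If $F$ does not depend on $X$, then (Q) at all regular jets says that the superlevel sets of $F/|p|$ are locally convex in $B$.

For $c\ge0$, let $\Gamma_c$ be the set of regular jets at which, on every such line,
$$\dot\sigma=0\quad\Longrightarrow\quad |p|\,\ddot\sigma\le-c\big(|\dot A|^2+|\dot p|^2/|p|^2\big).$$
Thus $\Gamma_0$ is the set where (Q) holds. Closures are taken in $\mathcal U$.

**Theorem A (sufficiency and weak Harnack inequality).** *Let $F\in C^2$, and let $u$ be an admissible solution whose jets lie in $\overline{\Gamma_0}$. Then (CR) holds.*

*More precisely, suppose that $M$ bounds*
$$|Du|,\ |Du|^{-1},\ |D^2u|,\ |\nabla D^2u|,\ |a(J_u)^{-1}|,\ |F'(J_u)|,\ |F''(J_u)| \tag{4}$$
*on $\mathcal C$. (Such an $M$ exists on each subcylinder with compact closure in $\mathcal C$.) Let $K^-\subset\Omega\times(t_-,t_1)$ and $K^+\subset\Omega\times(t_1,t_+]$ be compact. Then*
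$$\Big(\int_{K^-}\kappa_k^{\,q}\Big)^{1/q}\le C\inf_{K^+}\kappa_k\qquad(k=1,\dots,n), \tag{5}$$
*where $q,C>0$ depend only on $n,M,\mathcal C,K^\pm$.*

**Theorem B (necessity).** *Let $F\in C^\infty$, and suppose (Q) fails at a regular jet $J$. Then there is a smooth space-time quasiconcave solution on a small convex cylinder, with jets as close to $J$ as we wish, for which $\mathrm{II}$ has rank $n-1$ at one interior point and rank $n$ at all other points.*

Every jet $J=(A,p,z,X)$ of an admissible solution has $A\le0$ on $p^\perp$. It is therefore the limit, as $\varepsilon\downarrow0$, of the regular jets
$$J^\varepsilon=(A-\varepsilon I+L\varepsilon\,\theta\otimes\theta,\ p+\varepsilon\theta,\ z,\ X), \tag{6}$$
where $\theta$ is any unit vector if $p=0$. This gives the main result.

**Corollary 1.** *For smooth $F$, the following are equivalent:*

1. *(Q) holds at every regular jet of $\mathcal U$.*
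2. *Every admissible solution satisfies (CR).*
3. *Every admissible solution satisfies (5) locally.*

Since $\mathcal U$ is arbitrary, we may restrict it to $\{F>0,\ p\ne0\}$. This gives the exact answer in the class considered in [C].

For large $L$ and small $\varepsilon$ we have $F(J^\varepsilon)>F(J)$. So if (Q) holds at the regular jets with $F>0$, then Theorem A applies to all admissible solutions with $u_t\ge0$, even where $\nabla u=0$. Section 7 shows that this covers (3) and all three exceptional equations of [C]. Theorem A thus contains Chen's space-time theorems, with weaker hypotheses and a quantitative conclusion. (Only Theorem B needs $F$ at times beyond those of the given jets.)

**Theorem C (splitting).** *Let $F\in C^2$ be independent of $X$. Let $u$ be admissible, and suppose each jet of $u$ lies in $\overline{\Gamma_c}$ for some $c>0$. Then there are subspaces $\mathcal N(t)\subset\mathbb R^{n+1}$, nonincreasing in $t$, such that $\ker\mathrm{II}(x,t)=\mathcal N(t)$ for all $x\in\Omega$. Moreover*
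$$u_e\equiv0\ \text{ on }\Omega\times(t_-,t]\qquad\text{for every }e\in\mathcal N(t).$$

So a degenerate solution is cylindrical, stationary or a travelling wave up to the time of degeneracy. Where $\nabla u\neq 0$, the kernel of the spatial second fundamental form is $\mathcal N(t)\cap\mathbb R^n$.

**Corollary 2 (strong convexity).** *In Theorem C, assume also that $u_t>0$, and that $u$ is continuous on $\overline\Omega\times(t_-,t_+]$ with time-independent values on $\partial\Omega$. Assume that $\Omega$ is not invariant under a line of translations; for example, $\Omega$ may be bounded. Then $\mathrm{II}>0$ everywhere.*

The structural hypothesis of Theorem C holds for admissible solutions with $u_t>0$ of the heat equation and of Chen's three equations. In particular, $t_*=0$ in the theorem of [CMS], for all initial data allowed there. Convexity of the level sets remains a hypothesis, as it is in [C] and [CMS].

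### Method and credits

The proof of Theorem A does not divide the eigenvalues into good and bad ones. It has two new ingredients. First, (Q) can be tested with vectors that stay bounded as the spatial curvature degenerates (Lemma 2). Second, a quotient of two regularized determinants of the curvature matrix has a power that is a supersolution, uniformly in both regularization parameters (Lemma 6).

Several ideas come from earlier work:

- Convexity of a level set of the operator is used as a hypothesis in [BG2, BGMX].
- Optimizing the first derivatives of a test vector field goes back to Andrews [A].
- The use of the weak Harnack inequality follows [SW].
- The parallel-kernel argument is modelled on Hamilton's [H].
- For curvature flows, loss of convexity when a concavity condition on the speed fails is shown in [AMZ].

## 2. The structural condition

A *variation* at a jet $J$ is a triple $(Y,\mu,e)\in\mathrm{Sym}_n\times\mathbb R\times P^\perp$. Put $\dot J=(Y,\mu p,0,e)$ and $Z=Y-2\mu A$, and write $a\cdot Y=a^{ij}Y_{ij}$. Define
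$$
\begin{aligned}
E&=F'(J)\dot J-\mu F,\\
R&=F''(J)(\dot J,\dot J)+2\mu^2(F_p\cdot p-F)+6\mu\,a\cdot(Y-\mu A),\\
\ell_T(Z)&=4a^{ij}Z(\mathbf e_j,T_i)+2a^{ij}A(T_i,T_j),\qquad T_1,\dots,T_n\in p^\perp\subset\mathbb R^n .
\end{aligned}
$$
At a regular jet put $\mathcal Q=R-\max_T\ell_T(Z)$.

**Lemma 1.** *At a regular jet, the lines in (Q) correspond to variations through their velocity $\dot J$. Let $\sigma_0=\sigma(J)$. The first and second derivatives of $F-\sigma_0/s$ along the line are $E$ and $\mathcal Q$. Consequently, $J\in\Gamma_c$ if and only if*
$$E=0\quad\Longrightarrow\quad\mathcal Q\le-c(\mu^2+|Y|^2). \tag{7}$$

*Proof.* The correspondence follows from (2). Along the line, $\dot s=-\mu s$ and $\ddot s=0$. Hence $\ddot p=2\mu^2p$, and the second derivative of $1/s$ is $2\mu^2/s$.

Let $A^\dagger$ be the inverse of the form $A|_{p^\perp}$, extended by zero. The upper left $n\times n$ block of $B$ is $A^\dagger/s$. The matrix $G=B^{-1}$ satisfies $\dot G=\mu G+\operatorname{diag}(sZ,0)$. Since $\ddot B=0$,
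$$\ddot G=2\dot GB\dot G=2\mu^2G+\operatorname{diag}(4\mu sZ+2sZA^\dagger Z,\,0).$$
The upper left block of $\ddot G$ also equals $s\ddot A-2\mu sY$. Therefore
$$\ddot A=6\mu(Y-\mu A)+2ZA^\dagger Z .$$
So the two derivatives of $F-\sigma_0/s$ are $E$ and $R+2a\cdot ZA^\dagger Z$. The maximum of $\ell_T(Z)$ is attained at $T_i=-A^\dagger Z\mathbf e_i$ and equals $-2a\cdot ZA^\dagger Z$.

Finally, $\sigma-\sigma_0=s(F-\sigma_0/s)$. Thus $\dot\sigma=sE$, and $\ddot\sigma=s\mathcal Q$ when $E=0$. ∎

The maximizing $T$ can blow up as $A|_{p^\perp}$ degenerates. The next lemma shows that a bounded $T$ is enough.

**Lemma 2.** *Let $0\le c\le1$ and $J\in\overline{\Gamma_c}$ with $P\neq0$. Let $(Y,\mu,e)$ be a variation at $J$. Suppose $M$ bounds $|A|,|P|,|a^{-1}|,|F'|,|F''|,|Y|,|\mu|,|e|$. Then there are $T_i\in p^\perp$ with $|T_i|\le C$ and*
$$R+c(\mu^2+|Y|^2)\le\ell_T(Z)+C|E|,$$
*where $C=C(n,M)$.*

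*Proof.* First let $J\in\Gamma_c$. Choose a basis $f_1,\dots,f_n$ of $\mathbb R^n$ that is orthonormal for the inner product $a^{-1}$, such that $f_1,\dots,f_{n-1}$ span $p^\perp$ and
$$A(f_k,f_l)=-\rho_k\delta_{kl},\qquad\rho_k>0\qquad(k,l<n).$$
Then $a=\sum_lf_l\otimes f_l$. Put $Z_{kl}=Z(f_k,f_l)$. Regard $T$ as the linear map $\mathbf e_i\mapsto T_i$, and write $Tf_l=\sum_{k<n}t_{kl}f_k$. Then
$$\ell_T(Z)=\sum_{k<n,\ l\le n}\big(4Z_{kl}t_{kl}-2\rho_kt_{kl}^2\big),\qquad\max_T\ell_T(Z)=\sum_{k<n,\ l\le n}\frac{2Z_{kl}^2}{\rho_k}. \tag{8}$$

Let $\Lambda>0$ be a constant to be chosen. Call a pair $(k,l)$ with $k<n$ *large* if $|Z_{kl}|>\Lambda\rho_k$, and *small* otherwise. Set $t_{kl}=\Lambda\operatorname{sgn}Z_{kl}$ for large pairs and $t_{kl}=Z_{kl}/\rho_k$ for small pairs. Then $|t_{kl}|\le\Lambda$, and
$$\ell_T(Z)\ge\sum_{\rm small}\frac{2Z_{kl}^2}{\rho_k}+2\Lambda\Sigma,\qquad\Sigma:=\sum_{\rm large}|Z_{kl}| .$$

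Define a symmetric $\tilde Z$ from $Z$ in two steps. First replace $Z_{kl}$ and $Z_{lk}$ by $0$ for every large pair. Then change the $(n,n)$ entry so that $\tilde Y=\tilde Z+2\mu A$ satisfies $E(\tilde Y,\mu,e)=0$. This is possible because $E$ depends on $Y$ only through the term $a\cdot Y=\sum_lY(f_l,f_l)$.

We have $|\tilde Y|\le C_1$ and $|\tilde Y-Y|\le C_1(\Sigma+|E|)$, with $C_1=C_1(n,M)$ independent of $\Lambda$. The function $R+c(\mu^2+|Y|^2)$ is a quadratic polynomial in $Y$ with bounded coefficients. Applying (7) and (8) to $(\tilde Y,\mu,e)$ therefore gives
$$R(Y,\mu,e)+c(\mu^2+|Y|^2)\le\sum_{\rm small}\frac{2Z_{kl}^2}{\rho_k}+C_2(\Sigma+|E|),$$
with $C_2=C_2(n,M)$ independent of $\Lambda$. Take $\Lambda=C_2$.

In general, take $J^m\in\Gamma_c$ converging to $J$. Apply the first case to $(Y,\mu,e^m)$, where $e^m$ is the orthogonal projection of $e$ onto $P(J^m)^\perp$. Since $P\ne0$, we have $e^m\to e$. The vectors $T_i^m$ are bounded, and any subsequential limit has the required properties. ∎

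## 3. A differential inequality for the curvature matrix

Along a solution, let $\mathcal L=a^{ij}\partial_{ij}+F_p\cdot\nabla-\partial_t$.

**Lemma 3.** *For a classical solution, $D^2u$ and $\nabla D^2u$ are continuous, and $D^2u\in W^{2,1}_{m,\rm loc}$ for all $m<\infty$. For each constant $e\in\mathbb R^{n+1}$,*
$$u_{et}=F'(J_u)\,\partial_eJ_u,\qquad\mathcal Lu_{ee}=-F_zu_{ee}-F''(J_u)(\partial_eJ_u,\partial_eJ_u). \tag{9}$$

*Proof.* We use the interior $W^{2,1}_m$ and Schauder estimates [L, Chapters IV and VII], which hold up to the top of a cylinder.

The spatial and backward time difference quotients of $u$ are locally bounded. They solve linear equations that are locally uniformly parabolic, with equicontinuous coefficients and bounded right-hand sides. Hence $Du\in W^{2,1}_{m,\rm loc}$ for all $m$, and so $J_u$ is Hölder continuous.

The Schauder estimates for the same quotients now give $Du\in C^{2+\alpha,1+\alpha/2}_{\rm loc}$. Thus $J_u\in C^1$, and the first equation in (9) is a linear equation for $u_e$ with $C^1$ coefficients. Taking difference quotients again gives $D^2u\in W^{2,1}_{m,\rm loc}$ and the second equation. The Sobolev embedding gives continuity of $\nabla D^2u$. ∎

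By (9), $\mathcal LD^2u$ has a continuous representative. We always use it, so the product-rule identities below hold at every point.

Let $\pi$ be the orthogonal projection onto $(Du)^\perp$. The next lemma does not require convexity.

**Lemma 4.** *Let $V$ be a vector field with $V\cdot Du\equiv0$, of class $C^2$ in $x$ and $C^1$ in $t$. Suppose that at a point $X_0$ with $Du\ne0$,*
$$V=e,\qquad|e|\le1,\qquad D^2u\,e=\mu P-\lambda e .$$
*Put $Y=\nabla^2u_e$ and $T_i=\pi(V_i+\mu\mathbf e_i)$ at $X_0$, where $V_i=\partial_iV$. Then $E(Y,\mu,e)=O(|\lambda|)$, and at $X_0$*
$$-\mathcal L[D^2u(V,V)]=R(Y,\mu,e)-\hat\ell_T+O(|\lambda|), \tag{10}$$
*where*
$$\hat\ell_T=4a^{ij}(Du_{ej}-2\mu Du_j)\cdot T_i+2a^{ij}D^2u(T_i,T_j).$$
*The constants depend only on $n$ and the bounds (4), and in (10) also on $|\nabla V|$ and $|\mathcal LV|$. If all $T_i$ are spatial, then $\hat\ell_T=\ell_T(Z)$.*

*Proof.* Write $\simeq$ for equality at $X_0$ up to $O(|\lambda|)$. We have $u_e=0$ and $Du_e\simeq\mu P$, so $\partial_eJ_u\simeq\dot J$. Then (9) gives $E\simeq0$ and $\mathcal Lu_{ee}\simeq-F''(\dot J,\dot J)$. By the definition of $\mathcal L$,
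$$\mathcal Lu_e\simeq a\cdot Y+\mu(F_p\cdot p-F).$$

Differentiating $V\cdot Du=0$ gives
$$P\cdot V_i=-u_{ei}\simeq-\mu p_i,\qquad P\cdot\mathcal LV=-\mathcal Lu_e-2a^{ij}Du_j\cdot V_i .$$
The first relation shows that $V_i\simeq T_i-\mu\mathbf e_i$. Using the second,
$$
\begin{aligned}
\mathcal L[D^2u(V,V)]&=\mathcal Lu_{ee}+2Du_e\cdot\mathcal LV+4a^{ij}Du_{ej}\cdot V_i+2a^{ij}D^2u(V_i,V_j)\\
&\simeq\mathcal Lu_{ee}-2\mu\mathcal Lu_e+4a^{ij}(Du_{ej}-\mu Du_j)\cdot V_i+2a^{ij}D^2u(V_i,V_j)\\
&\simeq\mathcal Lu_{ee}-2\mu\mathcal Lu_e-4\mu\,a\cdot Y+6\mu^2a\cdot A+\hat\ell_T\\
&\simeq-R+\hat\ell_T .\qquad∎
\end{aligned}
$$

For an admissible solution, define the $(n+1)\times(n+1)$ matrix
$$W=-\pi\,D^2u\,\pi\ge0 .$$
Its eigenvalues are $\lambda_0=0$ and $\lambda_k=|Du|\kappa_k$ for $1\le k\le n$. Write $W_j=\partial_jW$.

**Proposition 5.** *Let $u$ be admissible, with the bounds (4). Suppose $J_u(X_0)\in\overline{\Gamma_c}$, where $0\le c\le1$. Let $\xi$ be a unit eigenvector of $W(X_0)$ with eigenvalue $\lambda$. At $X_0$ put*
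$$e=\pi\xi,\qquad\mu=D^2u(e,P)/|P|^2,\qquad Y=\nabla^2u_e .$$
*Then there are $S_1,\dots,S_n\in\mathbb R^{n+1}$ with $a^{ij}S_i\cdot S_j\le C_0$ such that, at $X_0$,*
$$(\mathcal LW)(\xi,\xi)+4a^{ij}W_j(\xi,S_i)+2a^{ij}W(S_i,S_j)\le C_0\lambda-c(\mu^2+|Y|^2). \tag{11}$$
*Here $C_0=C_0(n,M)$.*

*Proof.* Since $We=\lambda e$, we have $D^2u\,e=\mu P-\lambda e$. Hence $E=O(\lambda)$ by (9). Choose bounded $T_i\in p^\perp$ by Lemma 2, and put
$$S_i=T_i-\mu\mathbf e_i-(\partial_i\pi)(X_0)\,\xi,\qquad\zeta(x)=\xi+(x-x_0)_iS_i,\qquad V=\pi\zeta .$$
At $X_0$ we have $V=e$ and $\pi(V_i+\mu\mathbf e_i)=T_i$. The quantities $S_i$, $\nabla V$ and $\mathcal LV$ are bounded there in terms of $n$ and $M$.

Since $W(\zeta,\zeta)=-D^2u(V,V)$, Lemmas 4 and 2 give
$$\mathcal L[W(\zeta,\zeta)]\le C\lambda-c(\mu^2+|Y|^2)\quad\text{at }X_0 .$$
The left side here equals the left side of (11) plus $2F_{p_i}W(\xi,S_i)$, and this last term is $O(\lambda)$. ∎

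## 4. Proof of Theorem A

Put $N=n+1$.

**Lemma 6.** *Under the hypotheses of Theorem A, including (4), let $0<\varepsilon<\delta$ and*
$$\Phi=\left(\frac{\det(W+\varepsilon I)}{\det(W+\delta I)}\right)^{1/(2N)} .$$
*Then $\mathcal L\Phi\le5C_0\Phi$.*

*Proof.* Work at a point, in a constant orthonormal basis $\xi_0,\dots,\xi_n$ that diagonalizes $W$ there. Let $S_i^{(k)}$ be the vectors given by Proposition 5 for $\xi_k$, with $c=0$. Define vectors in $\mathbb R^n$ by
$$w_{kl}=a^{1/2}\nabla W_{kl},\qquad\eta_{kl}=a^{1/2}\big(S^{(k)}_i\cdot\xi_l\big)_{i=1}^n .$$
Then $w_{kl}=w_{lk}$ and $\sum_l|\eta_{kl}|^2\le C_0$. Inequality (11) becomes
$$\mathcal LW_{kk}\le C_0\lambda_k-\sum_l\big(4w_{kl}\cdot\eta_{kl}+2\lambda_l|\eta_{kl}|^2\big). \tag{12}$$

Set
$$h_k=\frac{(\lambda_k+\varepsilon)(\lambda_k+\delta)}{\delta-\varepsilon},\qquad d_{kl}=\frac{\lambda_k+\lambda_l+\varepsilon+\delta}{\delta-\varepsilon}.$$
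Then
$$h_k\ge\lambda_k,\qquad d_{kl}\ge1,\qquad h_l-d_{kl}\lambda_l=h_k-d_{kl}\lambda_k\le\min(h_k,h_l). \tag{13}$$
Let $\psi=2N\log\Phi$. Differentiating the two logarithmic determinants gives
$$a^{1/2}\nabla\psi=\sum_k\frac{w_{kk}}{h_k},\qquad\mathcal L\psi=\sum_k\frac{\mathcal LW_{kk}}{h_k}-\sum_{k,l}\frac{d_{kl}}{h_kh_l}|w_{kl}|^2 .$$
Insert (12). The terms $C_0\lambda_k/h_k$ contribute at most $NC_0$. We group the remaining terms by the pair $\{k,l\}$.

For $k<l$, write $d=d_{kl}$ and $w=w_{kl}$. Maximizing over $w$ and then using (13),
$$
\begin{aligned}
&-4w\cdot\Big(\frac{\eta_{kl}}{h_k}+\frac{\eta_{lk}}{h_l}\Big)-\frac{2d|w|^2}{h_kh_l}-\frac{2\lambda_l}{h_k}|\eta_{kl}|^2-\frac{2\lambda_k}{h_l}|\eta_{lk}|^2\\
&\qquad\le\frac2d\Big[\frac{h_l-d\lambda_l}{h_k}|\eta_{kl}|^2+2\eta_{kl}\cdot\eta_{lk}+\frac{h_k-d\lambda_k}{h_l}|\eta_{lk}|^2\Big]\\
&\qquad\le\frac2d|\eta_{kl}+\eta_{lk}|^2\le4|\eta_{kl}|^2+4|\eta_{lk}|^2 .
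\end{aligned}
$$
For $k=l$ the contribution is at most
$$-\frac{4w_{kk}\cdot\eta_{kk}}{h_k}-\frac{|w_{kk}|^2}{h_k^2}\le8|\eta_{kk}|^2-\frac{|w_{kk}|^2}{2h_k^2}.$$
Summing, and using the Cauchy–Schwarz inequality,
$$\mathcal L\psi\le9NC_0-\frac1{2N}a^{ij}\psi_i\psi_j .$$
Hence $\mathcal L\Phi=\frac{\Phi}{2N}\big(\mathcal L\psi+\frac1{2N}a^{ij}\psi_i\psi_j\big)\le5C_0\Phi$. ∎

We use the Krylov–Safonov weak Harnack inequality [L, Chapter VII]. It states that if $v\ge0$ lies in $W^{2,1}_{n+1,\rm loc}$ and $\mathcal Lv\le0$, then
$$\|v\|_{L^{q_0}(K^-)}\le C\inf_{K^+}v .$$
Here $q_0,C>0$ depend only on $n$, the sets, and the ellipticity and coefficient bounds. (The usual statement for two cylinders extends to $K^\pm$ by a finite chain of cylinders.) Applied to $v=e^{5C_0t}\Phi$, it gives
$$\|\Phi\|_{L^{q_0}(K^-)}\le C\inf_{K^+}\Phi, \tag{14}$$
with $C$ independent of $\varepsilon$ and $\delta$.

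Fix $k\geq1$, a point $X_0\in K^+$, and numbers $\varepsilon>\lambda_k(X_0)$ and $L>1$. Take $\delta=L\varepsilon$. Each factor of
$$\Phi^{2N}=\prod_{l=0}^n\frac{\lambda_l+\varepsilon}{\lambda_l+L\varepsilon}$$
lies in $[1/L,1]$. We compare the value at $X_0$ with the values where $\lambda_k$ is large.

- At $X_0$, the factors with $l\le k$ are at most $2/L$. So $\Phi(X_0)^{2N}\le2^NL^{-k-1}$.
- Where $\lambda_k\ge L\varepsilon$, the factors with $l\ge k$ are at least $1/2$. So $\Phi^{2N}\ge2^{-N}L^{-k}$ there.

By (14) and Chebyshev's inequality,
$$\big|K^-\cap\{\lambda_k\ge L\varepsilon\}\big|\le CL^{-q_0/(2N)}\qquad\text{for all }L>1 .$$
Integrating in $L$ gives $\|\lambda_k\|_{L^q(K^-)}\le C\varepsilon$ for $q=q_0/(4N)$. Let $\varepsilon\downarrow\lambda_k(X_0)$. Since $\lambda_k=|Du|\kappa_k$, this proves (5).

Suppose now that $\kappa_k(x_0,t_0)=0$. Applying (5) on subcylinders shows that $\kappa_k=0$ on $\Omega\times(t_-,t_0)$. By continuity, $\kappa_k=0$ on $\Omega\times\{t_0\}$ as well. This proves (CR). ∎

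## 5. Proof of Theorem B

Let $J=(A,p,z,X_0)$ with $X_0=(x_0,t_0)$. By Lemma 1 there is a variation $(Y,\mu,e)$ with $E=0$ and $\mathcal Q>0$.

Let $\tau$ be the time component of $e$. Since $p\ne0$, the functional $\tau$ is not identically zero on the linear space of variations with $E=0$. After a small perturbation and a scaling, we may therefore assume $\tau\neq0$ and $|e|=1$. Then $P^\perp=p^\perp\oplus\mathbb Re$.

**Step 1: solutions with prescribed derivatives.** Let $u_0$ be a polynomial in $x$ with value $z$, gradient $p$ and Hessian $A$ at $x_0$. There is a smooth solution of (1) near $X_0$ in $\{t\ge t_0\}$ with $u(\cdot,t_0)=u_0$. It can be chosen jointly smooth in $X$ and in small changes of the coefficients of $u_0$.

To see this, cut $u_0$ off away from $x_0$ and regard it as a function on a torus. Replace $F$ by $\varphi(x)F+(1-\varphi(x))\operatorname{tr}A$, where $0\le\varphi\le1$ has small support and equals $1$ near $x_0$. This operator is smooth and strictly parabolic near the jets of the initial function. The standard short-time existence theorem on a closed manifold, with smooth dependence on the data, now applies (see [Lu, Chapter 8]).

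Give the derivative $\partial_x^\gamma\partial_e^m$ the *weight* $w=|\gamma|+2m$, and let $\Delta_a=a^{ij}(J)\partial_{ij}$. Repeated differentiation of (1) shows that, for $w\ge3$,
$$\partial_x^\gamma\partial_e^mu(X_0)=\tau^m\,\partial_x^\gamma\Delta_a^mu_0(x_0)+\big(\text{a function of the Taylor coefficients of }u_0\text{ of degree}<w\big). \tag{15}$$
The operator $\Delta_a^m$ maps homogeneous polynomials of degree $w$ onto those of degree $w-2m$. So by choosing the degree $w$ part of $u_0$ at $x_0$, we can prescribe $\nabla^{w-2m}\partial_e^mu(X_0)$ for one value of $m$. This does not change any derivative of lower weight.

**Step 2: choice of the Taylor coefficients.** All quantities in this step are evaluated at $X_0$.

*Degrees 3 and 4.* Prescribe $\nabla u_e=\mu p$ and $\nabla^2u_e=Y$. We have $u_e=P\cdot e=0$. Then (9) and $E=0$ give $u_{et}=\mu F$, so $D^2u\,e=\mu P$.

Since $A<0$ on $p^\perp$, the form $-D^2u|_{P^\perp}$ is nonnegative with kernel $\mathbb Re$. Near $X_0$, the smallest eigenvalue $\lambda$ of $-D^2u|_{(Du)^\perp}$ is therefore simple, and the others are positive. Both $\lambda$ and a unit eigenvector $V$ with $V(X_0)=e$ are smooth functions of $(Du,D^2u)$. At $X_0$, the derivative of $\lambda$ with respect to $D^2u$ is $-e\otimes e$.

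*Degree 5.* From $\lambda=-D^2u(V,V)$ and $P\cdot V_j=-u_{ej}$ we get
$$\partial_j\lambda=-(Du_{ej}-2\mu Du_j)\cdot e .$$
Prescribe $\nabla u_{ee}=2\mu^2p$. Then $\nabla\lambda=0$.

This identity, together with $D^2u(e,\cdot)=0$ on $P^\perp$, shows that $\hat\ell_T$ in Lemma 4 is unchanged when multiples of $e$ are added to the $T_i$. We may thus take the $T_i$ spatial. The error term in (10) vanishes, so
$$\omega:=\mathcal L\lambda=R-\hat\ell_T\ge\mathcal Q>0 .$$
This formula also shows that $\omega$ depends only on $J$, $D^2u$ and $\nabla D^2u$. These have weight at most $5$.

*Degree 6.* We have $\nabla^2\lambda=-\nabla^2u_{ee}$ plus terms involving only derivatives of weight at most $5$. So we can arrange
$$\nabla^2\lambda=\frac{\omega}{\operatorname{tr}a}\,I>0 .$$
Then $\mathcal L\lambda=\omega$ forces $\partial_t\lambda=0$.

*Degrees 7 and 8.* Take the degree 7 part to be zero. The vector $\nabla\partial_e\lambda$ involves derivatives of weight at most $7$. Also $\partial_e^2\lambda=-u_{eeee}$ plus terms of weight at most $6$. Choose the degree 8 part so that $\partial_e^2\lambda$ is very large.

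We have now arranged
$$\lambda(X_0)=0,\qquad D\lambda(X_0)=0,\qquad D^2\lambda(X_0)>0 .$$

**Step 3: moving the zero into the interior.** Replace $u_0$ by
$$u_0+\alpha(x-x_0)_1^4+\beta(x-x_0)_1^6 .$$
This gives a smooth function $\lambda(X;\alpha,\beta)$, which we extend smoothly to $t<t_0$. By the implicit function theorem, for small $(\alpha,\beta)$ it has a nondegenerate local minimum at a point $X^*=(x^*,t^*)$ depending smoothly on $(\alpha,\beta)$. Let $\lambda^*$ be the minimum value.

By (15), at $X=X_0$ and $\alpha=\beta=0$,
$$\partial_\alpha\lambda=-24\tau^2(a^{11})^2,\qquad\partial_\beta\lambda=0,\qquad\partial_\beta\nabla\lambda=0,\qquad\partial_\beta\partial_e\lambda=-720\tau^3(a^{11})^3 .$$
So $\partial_\beta D\lambda=b\,\mathbf e_t$ for some $b\ne0$. At $\alpha=\beta=0$ it follows that
$$\partial_\alpha\lambda^*\ne0,\qquad\partial_\beta\lambda^*=0,\qquad\partial_\beta t^*=-b\,(D^2\lambda)^{-1}(\mathbf e_t,\mathbf e_t)\neq0 .$$
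Hence $(\alpha,\beta)\mapsto(\lambda^*,t^*)$ is a local diffeomorphism. Choose small parameters with $\lambda^*=0$ and $t^*>t_0$.

On a small convex cylinder centred at $X^*$ and contained in $\{t>t_0\}$, the solution has $\mathrm{II}>0$ except at $X^*$, where the rank is $n-1$.

It remains to check quasiconcavity on this cylinder. On a segment avoiding $X^*$, every critical point of the restriction of $u$ is a strict local maximum. So the minimum over the segment is attained at an endpoint. By continuity the same holds for all segments. ∎

## 6. Splitting

**Proof of Theorem C.** By Theorem A, the rank of $\mathrm{II}$ is a nondecreasing function of $t$ alone. It is lower semicontinuous, hence left-continuous. So $(t_-,t_+]$ is a finite union of intervals $I=(t',t'']$ on which the rank is constant. Fix such an $I$.

*Independence of $x$.* On $\Omega\times I$, the projection onto $\ker W$ is a smooth function of $W$. So $\ker\mathrm{II}=\pi\ker W$ is spanned locally by unit sections $\xi$ that are as regular as $W$. Differentiating $W\xi=0$ gives
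$$W_j\xi=-W\xi_j,\qquad(\mathcal LW)(\xi,\xi)=2a^{ij}W(\xi_i,\xi_j), \tag{16}$$
where now $\xi_j=\partial_j\xi$. The second identity holds almost everywhere, and hence everywhere by continuity.

Fix $X_0$ and put $e=\xi(X_0)$. By (16), the left side of (11) equals
$$2a^{ij}W(S_i-\xi_i,S_j-\xi_j)\ge0 .$$
Since $\lambda=0$ and we may take $0<c\le1$, Proposition 5 gives $\mu=0$ and $Y=0$. In particular $Du_e(X_0)=0$.

Now apply Lemma 4 to $V=\pi e=e-u_eDu/|Du|^2$. At $X_0$ we have $\nabla V=0$, so $T=0$. Also $R(0,0,e)=0$, because $F$ does not depend on $X$. Hence $(\mathcal LW)(e,e)=0$, and (16) gives $W\xi_i=0$. Moreover $Du\cdot\xi_i=-u_{ei}=0$. Thus $\xi_i\in\ker\mathrm{II}$.

Since $\Omega$ is connected, $\ker\mathrm{II}(x,t)=\mathcal N(t)$ is independent of $x$. We have also shown that
$$u_e=0\ \text{ and }\ Du_e=0\quad\text{on }\Omega\times\{t\},\qquad e\in\mathcal N(t). \tag{17}$$

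*Independence of $t\in I$.* Fix a ball $\Omega'\Subset\Omega$. If $u_e(\cdot,t)=0$ on $\Omega'$, then (9) gives $u_{et}(\cdot,t)=0$ there, and so $e\in\mathcal N(t)$. Together with (17), this shows that
$$\mathcal N(t)=\ker H(t),\qquad H(t)=\int_{\Omega'}Du\otimes Du\,dx .$$
The matrix $H$ is $C^1$ and has constant rank on $I$. By (17), $H'(t)e=0$ for $e\in\mathcal N(t)$. So every $C^1$ section $e(t)$ of $\mathcal N$ satisfies $He'=0$. Hence $\mathcal N$ is constant on $I$.

If $t'>t_-$, then (17) extends by continuity to $t=t'$. So the value of $\mathcal N$ on $I$ is contained in $\mathcal N(t')$. Thus $\mathcal N$ is nonincreasing, and (17) completes the proof. ∎

**Proof of Corollary 2.** Suppose $0\ne e=(v,\tau)\in\mathcal N(t_0)$. Since $u_t>0$, we have $v\ne0$. By the assumption on $\Omega$, some line with direction $v$ meets both $\Omega$ and its complement. After replacing $e$ by $-e$ if necessary, there is $y\in\partial\Omega$ with $y-\rho v\in\Omega$ for all small $\rho>0$.

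Fix a time in $(t_-,t_0)$ and a small $\rho$. For all nearby $t$, Theorem C gives
$$u(y-\rho v,t)=u(y,t+\rho\tau).$$
The right side does not depend on $t$. This contradicts $u_t>0$. ∎

**Remark.** The rank can increase in time, so (CR) cannot be strengthened in that respect. Let $\psi=t^{-1/2}e^{-x^2/4t}$ for $t>0$ and $\psi=0$ for $t\le0$. Then $u=e^{x+t}-\psi$ solves the heat equation for $1<x<2$, and $\mathrm{II}=0$ for $t\le0$. For the tangent vector $V=(-u_t,u_x)$, as $t\downarrow0$,
$$D^2u(V,V)=e^{x+t}(\psi_t-\psi_x)^2-D^2\psi(V,V)=-e^{2x}\frac{x^4\psi}{16t^4}\,(1+o(1)).$$
So $\mathrm{II}>0$ for small $t>0$.

## 7. Examples

The following lemma helps to verify the hypothesis of Theorem C.

**Lemma 7.** *Let $F$ be independent of $X$ and concave in $A$. Suppose that at a regular jet, $E=0$ implies $\mathcal Q\le-c_0\mu^2$, where $c_0>0$. Then the jet lies in $\Gamma_c$, where $c>0$ depends only on $n$, $c_0$ and bounds for $|A|,|P|,|a^{-1}|,|F'|,|F''|$.*

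*Proof.* Let $E=0$. Concavity gives $R\le C|\mu|(|\mu|+|Y|)$. In (8) we have $\rho_k\le C$, and $E=0$ gives $|\sum_lZ_{ll}|\le C|\mu|$. Hence $\max_T\ell_T\ge c_1|Y|^2-C\mu^2$ for some $c_1>0$. It follows that $\mathcal Q\le-\frac{c_1}2|Y|^2+C\mu^2$. Take a suitable convex combination of this inequality and $\mathcal Q\le-c_0\mu^2$. ∎

### (a) Chen's condition and weighted versions

Suppose $s^\nu F$ is locally concave in $(B,X)$ for some $\nu\le1$ or $\nu\ge2$. Along a line with $\dot\sigma=0$, the second derivative of $s^\nu F=s^{\nu-1}\sigma$ is
$$s^{\nu-1}\ddot\sigma+(\nu-1)(\nu-2)s^{\nu-3}\dot s^2\sigma\le0 .$$
So (Q) holds wherever $F\ge0$. Condition (3) is the case $\nu=0$.

### (b) Homogeneous equations

Let $F(A,p,z)$ be concave and positively homogeneous of degree $1$ in $A$, and positively homogeneous of degree $d>-1$ in $p$. Then $a\cdot A=F$ and $F_p\cdot p=dF$. The condition $E=0$ reads $a\cdot Y=(1-d)\mu F$. Also
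$$F''(\dot J,\dot J)\le2d\mu\,a\cdot Y+d(d-1)\mu^2F .$$
Therefore
$$\mathcal Q\le R\le-(d+1)(d+2)F\mu^2 .$$
By (6) and Lemma 7, Theorem A applies when $u_t\ge0$, and Theorem C applies when $u_t>0$.

This class contains the heat equation. On $\{\nabla u\ne0\}$ it contains $u_t=\operatorname{div}(|\nabla u|^d\nabla u)$ for every $d>-1$, together with its normalized and smooth anisotropic versions. It also contains fully nonlinear equations such as $u_t=\Delta u-\frac12|\nabla^2u|$ on $\{\nabla^2u\neq0\}$.

### (c) Isotropic quasilinear equations

Let
$$F=\alpha\,\big(\operatorname{tr}A-A(\theta,\theta)\big)+\beta\,A(\theta,\theta)+f,$$
where $\alpha>0$, $\beta>0$ and $f$ are functions of $(z,s)$. Put $m=s\sqrt{\alpha/\beta}$, and let primes denote $\partial_s$. Let $h=\operatorname{tr}r^{-1}$ be the sum of the principal curvatures of the spatial level set.

**Proposition 8.** *At a regular jet, (Q) holds if and only if*
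$$\Theta:=2mm''h+\sigma\Big(\frac{s^2}\beta\Big)''-\Big(\frac{s^3f}\beta\Big)''\ge0 .$$
*Moreover, $E=0$ implies $\mathcal Q\le-(\beta\Theta/s)\mu^2$.*

This is a sharp parabolic counterpart of Korevaar's sufficient conditions [K].

*Proof.* By (2), $F-\sigma_0/s=-\beta s^{-3}\Psi$, where
$$\Psi=\chi+\langle r^{-1}y,y\rangle+m^2\operatorname{tr}r^{-1}+\frac{\sigma_0s^2-s^3f}{\beta}.$$
At $J$ we have $\Psi=0$. By Lemma 1, $E=0$ means $\dot\Psi=0$, and in that case $\mathcal Q=-\beta s^{-3}\ddot\Psi$. Direct differentiation gives
$$\ddot\Psi=2\big|r^{-1/2}(\dot y-\dot rr^{-1}y)\big|^2+2\big|r^{-1/2}(\dot mI-m\dot rr^{-1})\big|^2+\Theta\dot s^2 .$$
Since $\dot s=-\mu s$, this proves the bound on $\mathcal Q$, and hence sufficiency.

For necessity, take $\dot s=1$, $\dot r=(\dot m/m)r$ and $\dot y=(\dot m/m)y$. Choose $\dot\chi$ so that $\dot\Psi=0$. Both squares vanish, so $\ddot\Psi=\Theta$. ∎

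*Semilinear equations.* For $u_t=\Delta u+f(u)$ we get $\Theta=2s(F-3f)$. So (Q) is exactly the inequality
$$u_t\ge3f(u).$$
In particular, by Theorem B, the constant rank theorem is false for solutions of the heat equation with $u_t<0$.

*Mean curvature equations.* Consider
$$u_t=(1+|\nabla u|^2)^{\gamma/2}\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}} . \tag{18}$$
Chen treated $\gamma=0$ and $\gamma=3$. Graphical mean curvature flow is the case $\gamma=1$.

**Corollary 3.** *(CR) holds for all admissible solutions of (18) with $u_t>0$ if and only if $\gamma\le1$ or $\gamma\ge2$. In that range, Theorems A and C apply to these solutions.*

*Proof.* Put $k=(3-\gamma)/2$ and $w=|p|^2/(1+|p|^2)\in[0,1)$. Here $m=\sqrt{1+s^2}$, so $mm''>0$. Also $s^2/\beta=s^{2-2k}(1+s^2)^k$. Differentiating twice,
$$\frac{\beta\Theta}s=\frac{2\beta mm''}{s}\,h+F\,g(w),$$
where
$$g(w)=2-2kw+4k(k-1)w^2=2(1-kw)(1-2kw)+4kw(1-w).$$

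The first expression for $g$ is positive if $k\le0$, or if $k\ge1$ and $kw<1$. The second is positive if $0<k\le\frac12$, or if $kw\ge1$. Hence $g>0$ on $[0,1)$ when $\gamma\notin(1,2)$. Proposition 8, Lemma 7 and (6) then verify the hypotheses of Theorems A and C.

If $1<\gamma<2$, then $g(1)=2(1-k)(1-2k)<0$. Choose $s$ so small that $g(w)<0$. Keeping $s$ and $r$ fixed, choose $\chi$ so that $F$ is large and positive. Then $\Theta<0$, and Theorem B gives a counterexample with $u_t>0$. ∎
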